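\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathfrak{p}}

\title{Automaticity in an independent base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of states a base $k$ automaton needs in order to compute most of the first $N$ terms of a sequence which is automatic in a multiplicatively independent base is either $O(\log N)$ or $N^{\vartheta+o(1)}$, with an explicit exponent $\vartheta$ equal to $1$ for coprime bases. We obtain the growth exponent, in every base, of the automaticity of the Thue--Morse sequence and of Sturmian sequences of algebraic slope.
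\end{abstract}

\maketitle

A sequence $(a(x))_{x\ge0}$ is \emph{$\ell$-automatic} if a finite automaton computes $a(x)$ from the base $\ell$ digits of $x$. By Cobham's theorem \cite{Co}, such a sequence is not automatic in a multiplicatively independent base $k$, unless it is eventually periodic. It is then natural to ask how many states are needed in base $k$ to compute its first $N$ terms.

Following Shallit \cite{Sh}, we consider deterministic automata with output which read the digits starting from the least significant one. Let $A_k(a;N,\delta)$ be the least number of states of a base $k$ automaton which returns $a(x)$ for all but at most $\delta N$ integers $0\le x<N$. The quantity
$$A_k(a;N):=A_k(a;N,0)$$
is the \emph{$k$-automaticity} of $a$, and it is always $O(N)$. For the two classical examples, the best lower bounds we know of date from 1996:

\begin{theorem}[Shallit \cite{Sh}] \label{T:Shallit}
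One has $A_k(a;N)\gg N^{1/4}$ if $a$ is the Thue--Morse sequence and $k\ge3$ is odd, or if $a$ is a characteristic Sturmian sequence whose slope has bounded partial quotients and $k\ge2$.
\end{theorem}

Here we find the true exponents. For $k,\ell\ge2$, set
$$\vartheta=\vartheta(k,\ell):=1-\frac{\log\ell}{\log k}\ \min_{\p\mid\ell}\frac{v_\p(k)}{v_\p(\ell)},$$
where $\p$ runs over primes and $v_\p$ is the $\p$-adic valuation. Thus $\vartheta=1$ for coprime bases, and $\vartheta>0$ exactly when $k$ and $\ell$ are multiplicatively independent. In that case every $\ell$-automatic sequence has $k$-automaticity $O(N^\vartheta)$ (Lemma \ref{L:upper}). Our main result is that smaller automata can do no better than guessing. We call a sequence $u$ \emph{uniform} if $\sum_{x<N}u(x)b(x)=o(N)$ for every periodic sequence $b$.

\begin{theorem} \label{T:main}
Let $k,\ell$ be multiplicatively independent, let $u$ be a uniform complex-valued $\ell$-automatic sequence, and let $\epsilon>0$. Then
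$$\sum_{x<N}u(x)b(x)=o(N),$$
uniformly over all sequences $b$ with $|b|\le1$ which are computed by a base $k$ automaton with at most $N^{\vartheta-\epsilon}$ states.
\end{theorem}

For example, the Thue--Morse sequence $\mathbf t(x)=(-1)^{s_2(x)}$, where $s_2$ is the binary digit sum, is uniform (see \cite{Ko}). So if $k'$ denotes the odd part of $k$, then
$$A_k(\mathbf t;N,\delta)=N^{\log k'/\log k+o(1)}\qquad\text{for all }0\le\delta<1/2.$$
In base $3$ the exponent is $1$: an automaton which gets the parity of $s_2(x)$ right for $51\%$ of the inputs must have almost as many states as there are inputs. In base $6$ it is $\log3/\log6$. The same formula holds for the Rudin--Shapiro sequence. For arbitrary automatic sequences we obtain a dichotomy.

\begin{theorem} \label{T:gap}
Let $k,\ell$ be multiplicatively independent, and let $a$ be any $\ell$-automatic sequence. Then exactly one of the following holds, and which one does not depend on $k$:
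\begin{enumerate}
\item $A_k(a;N,\delta)=O(\log N)$ for every fixed $\delta>0$;
\item there is $\delta_0>0$ such that $A_k(a;N,\delta)=N^{\vartheta+o(1)}$ for all $0\le\delta\le\delta_0$.
\end{enumerate}
\end{theorem}

Note that in case (1) we make no claim about $\delta=0$. The terms $o(1)$ are not effective, as they rely on the Subspace Theorem.

\smallskip
As in \cite{Sh}, the lower bounds come from the \emph{diversity} of the subsequences $i\mapsto u(r+k^Ji)$. For coprime bases, we show that almost all pairs of them are nearly orthogonal already on the range $i<k^{\epsilon J}$. The argument has two steps. In Section \ref{S:windows} we prove that very few shifts $d$ make a Gowers norm of $u(x)\overline{u(x+d)}$ large. In Section \ref{S:prog} we bound the correlation of two subsequences by such a norm, taken over one short window of digits, and we deduce Theorems \ref{T:main} and \ref{T:gap}. Section \ref{S:variants} treats automata which read in the other direction, and Sturmian sequences. For the latter, the exponent $1/4$ of Theorem \ref{T:Shallit} becomes $1/3$, and $1/2$ for algebraic slopes such as that of the Fibonacci word. Both values are optimal.

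Let us compare with other refinements of Cobham's theorem. Mol, Rampersad, Shallit and Stipulanti \cite{MRSS} give a lower bound of order $\log\log N$ for every aperiodic automatic sequence, with the most significant digit read first. Byszewski and Konieczny \cite{BK} treat agreement on a set of density one, for a fixed pair of automata. Our proof uses the Gowers norm estimates of Byszewski, Konieczny and M\"ullner \cite{BKM}, and the description of such norms by a finite recursion goes back to \cite{Ko}. The elimination of successive blocks of digits is due to Spiegelhofer \cite{Sp}, building on Mauduit and Rivat \cite{MR}. The idea of using the Subspace Theorem to prescribe binary digits of multiples of $3^J$ is taken from Drmota and Spiegelhofer \cite{DS}.

\section{Gowers norms of digit windows} \label{S:windows}

We write $\E$ for an average, $e(\xi):=e^{2\pi i\xi}$, and $\|\xi\|$ for the distance from a real number $\xi$ to $\Z$. Throughout this section $u$ is a uniform $\ell$-automatic sequence with $|u|\le1$, and $s\ge2$ is fixed. Constants may depend on $u$, $\ell$ and $s$.

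\subsection{Windows}

Let $[w]$ be the integer with base $\ell$ expansion $w$, leading zeros being allowed. Since $u$ is automatic, there is a morphism $\mu$ from words onto a finite monoid $\mathsf M$ such that $u([w])$ depends only on $\mu(w)$ (see \cite{AS}). Hence the functions
$$w\mapsto u([w'ww'']),\qquad w',w''\text{ fixed words},$$
together with the zero function, form a finite set $\F$. For $f\in\F$ we define $f_n:\Z\to\mathbb C$ by $f_n([w]):=f(w)$ if $w$ has length $n$, and $f_n:=0$ outside $[0,\ell^n)$.

We call $\phi:\Z\to\mathbb C$ \emph{$n$-tiled} if on each interval $[A\ell^n,(A+1)\ell^n)$, $A\in\Z$, it is a translate of some $f_n$ with $f\in\F$. If $\phi$ is $n$-tiled, $p+\lambda\le n$ and $0\le c<\ell^p$, then $z\mapsto\phi(c+\ell^pz)$ is $\lambda$-tiled.

For a finitely supported $G:\Z\to\mathbb C$, $x\in\Z$ and $h\in\Z^s$, put
$$\Delta G(x,h):=\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}G(x+\omega\cdot h),\qquad
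\|G\|_{s,n}^{2^s}:=\ell^{-n(s+1)}\sum_{x,h}\Delta G(x,h),$$
where $\mathcal C$ is complex conjugation. This is a Gowers norm, and it is invariant under translation and under multiplication by characters. If $G$ is supported on at most $M/2$ consecutive integers, then $\sum\Delta G$ is the same in $\Z$ as in $\Z/M\Z$. Indeed, a cube is characterized by the relations on its two-dimensional faces, and these lift to $\Z$.

\begin{theorem}[{\cite[Theorem A]{BKM}}] \label{T:BKM}
A uniform automatic sequence $u$ satisfies $\sum_{x,h}\Delta(u1_{[0,N)})(x,h)=o(N^{s+1})$ for every $s\ge2$.
\end{theorem}

The quantities we need to control are
\begin{align*}
\Gamma_n^{f,g}(d)&:=\big\|f_n\,\overline{g_n(\cdot+d)}\big\|_{s,n}^{2^s},\\
\Theta_n(c)&:=\max\big\{\Gamma_n^{f,g}(d)^{1/2^s}\ :\ f,g\in\F,\ \ d\equiv c\text{ or }c+1 \bmod \ell^n\big\}.
\end{align*}
Note that $\Gamma_n^{f,g}(-d)=\Gamma_n^{g,f}(d)$, and that this vanishes for $|d|\ge\ell^n$.

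\begin{proposition} \label{P:flat}
For each $\eta>0$, the number of residues $c$ modulo $\ell^n$ with $\Theta_n(c)\ge\eta$ is at most $\exp(O(\sqrt n))$.
\end{proposition}

We start from the much weaker fact that these residues have small density.

\begin{lemma} \label{L:mean}
We have $\E_{c\bmod\ell^n}\Theta_n(c)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $f\in\F$ be nonzero. Up to an affine change of variable, $f_n$ is the restriction of $u$ to the intersection of a residue class, of fixed modulus, with an interval contained in $[0,O(\ell^n))$. The indicator of the class is an average of characters, and the interval is a difference of two initial intervals. So Theorem \ref{T:BKM} gives $\|f_n\|_{s+1,n}\to0$. By Cauchy--Schwarz,
\begin{align*}
\ell^{-n}\sum_d\Gamma_n^{f,g}(d)&=\ell^{-n(s+2)}\sum_h\Big(\sum_x\Delta f_n(x,h)\Big)\overline{\Big(\sum_x\Delta g_n(x,h)\Big)}\\
&\le\|f_n\|_{s+1,n}^{2^s}\|g_n\|_{s+1,n}^{2^s}\longrightarrow0.
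\end{align*}
Summing over $f,g\in\F$ shows that the mean of $\Theta_n^{2^s}$ tends to $0$.
\end{proof}

\subsection{Localization to one window}

\begin{lemma} \label{L:local}
Let $Y=\ell^\lambda$, let $\phi,\psi$ be $\lambda$-tiled, and let $z,z',c$ be integers with $z'-z\in\{c,c+1\}$. For $1\le j\le s$, let $H_j$ be a function of $y\in[0,Y)^s$ which is bounded by $1$ and does not depend on $y_j$. Then, writing $|y|=y_1+\dots+y_s$,
$$\Big|\E_y\ \phi(z+|y|)\,\overline{\psi(z'+|y|)}\prod_{j=1}^sH_j(y)\Big|\le C\,\Theta_\lambda(c),$$
where $C$ depends only on $s$.
\end{lemma}

\begin{proof}
On $[0,sY)$, the function $t\mapsto\phi(z+t)\overline{\psi(z'+t)}$ is a sum of at most $2s+1$ functions $G$, one for each pair of overlapping tiles. Each $G$ is a translate of some $f_\lambda\overline{g_\lambda(\cdot+d)}$ with $d\equiv z'-z \bmod Y$, and is supported in $(-Y,(s+1)Y)$. We view $G$ as a function on $Z=\Z/(s+2)Y\Z$, and we extend $H_j$ by zero when some $y_{j'}$ with $j'\ne j$ lies outside $[0,Y)$. As $s\ge2$, the product of the $H_j$ now vanishes outside $[0,Y)^s$. The box norm inequality \cite[Appendix B]{GT}, which amounts to $s$ applications of Cauchy--Schwarz, gives
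$$\Big|\E_{y\in Z^s}\,G(|y|)\prod_jH_j(y)\Big|\le\|G\|_{U^s(Z)}\le\|G\|_{s,\lambda}\le\Theta_\lambda(c).$$
So we can take $C=(2s+1)(s+2)^s$.
\end{proof}

\begin{lemma} \label{L:subwindow}
If $p\ge0$ and $p+\lambda\le n$, then $\Gamma_n^{f,g}(d)\le2^sC\,\Theta_\lambda(\lfloor d/\ell^p\rfloor)$.
\end{lemma}

\begin{proof}
Let $F=f_n\overline{g_n(\cdot+d)}$. By translation in $h$,
$$\sum_{x,h}\Delta F(x,h)=\sum_{x,h}\E_{y\in[0,\ell^\lambda)^s}\,\Delta F(x,h+\ell^py).$$
A pair $(x,h)$ contributes only if $0\le x<\ell^n$ and $|x+h_j|<\ell^n$ for all $j$, so there are at most $2^s\ell^{n(s+1)}$ such pairs. Fix one, and let $x'=x+h_1+\dots+h_s$. The vertex $\omega=(1,\dots,1)$ gives the factor $F(x'+\ell^p|y|)$ or its conjugate, and every other vertex gives a factor which is independent of some $y_j$. We conclude by Lemma \ref{L:local}, with $z=\lfloor x'/\ell^p\rfloor$ and $z'=\lfloor(x'+d)/\ell^p\rfloor$.
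\end{proof}

\subsection{Cubes of shifts}

\begin{lemma} \label{L:cube}
For each $\eta>0$ there is $\nu$ such that for all $n$, all $f,g\in\F$, all $d\in\Z$ and all nonzero integers $D_1,\dots,D_\nu$,
$$\E_{\omega\in\{0,1\}^\nu}\,\Gamma_n^{f,g}(d+\omega_1D_1+\dots+\omega_\nu D_\nu)\le\eta.$$
\end{lemma}

\begin{proof}
Give each point of $\Z^{s+1}$ mass $\ell^{-n(s+1)}$, and let $U$ be the unitary operator on $L^2(\Z^{s+1})$ which replaces $x$ by $x+1$. The vectors $\Delta f_n$, $\Delta g_n$ have norm at most $1$, and $\Gamma_n^{f,g}(d)=\langle\Delta f_n,U^d\Delta g_n\rangle$. Let $\sigma$ be the spectral measure of $\Delta g_n$. By Cauchy--Schwarz and the inequality of arithmetic and geometric means, the square of the average in the statement is at most
\begin{equation} \label{E:cos}
\int\prod_{j=1}^\nu\cos^2(\pi D_j\xi)\,d\sigma(\xi)\le\max_j\int\cos^{2\nu}(\pi D_j\xi)\,d\sigma(\xi).
\end{equation}

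Let $T=\ell^{2\lambda}$ and $K(\xi)=|\E_{0\le t<T}\,e(t\xi)|^2$. For an integer $D>0$ we have
\begin{equation} \label{E:fejer}
\int K(D\xi)\,d\sigma(\xi)\le\frac2T\sum_{0\le t<T}\Gamma_n^{g,g}(tD).
\end{equation}
Choose $p\ge0$ with $\ell^{p-1}<D\le\ell^p$. If $p+\lambda>n$, then the terms with $t\ge\ell^\lambda$ vanish, and \eqref{E:fejer} is at most $2\ell^{-\lambda}$. If $p+\lambda\le n$, we apply Lemma \ref{L:subwindow}. The integers $\lfloor tD/\ell^p\rfloor$ lie in $[0,T)$ and take each value at most $\ell$ times, so \eqref{E:fejer} is $O(\E_c\Theta_\lambda(c))$.

By Lemma \ref{L:mean}, we can therefore fix $\lambda$ so that \eqref{E:fejer} is at most $\eta^2/4$ for all $n$, $g$ and $D$. Since $K$ is continuous and $K(0)=1$, for $\nu$ large we have $\cos^{2\nu}(\pi\xi)\le2K(\xi)+\eta^2/2$ for all $\xi$. Then \eqref{E:cos} is at most $\eta^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:flat}]
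It is enough to count, for fixed $f,g$ and $\eta>0$, the integers $0\le d<\ell^n$ with $\Gamma_n^{f,g}(d)\ge\eta$. Let $d_0,\dots,d_{n-1}$ be the digits of $d$, starting from the least significant one. We claim that
\begin{equation} \label{E:markov}
\Gamma_n^{f,g}(d)=\mathbf e\,P(d_0)P(d_1)\cdots P(d_{n-1})\,\mathbf v,
\end{equation}
where the stochastic matrices $P(0),\dots,P(\ell-1)$, the probability vector $\mathbf e$ and the vector $\mathbf v$ do not depend on $n$ or $d$.

Indeed, the sum defining $\Gamma_n^{f,g}(d)$ can be computed with $x,h_1,\dots,h_s$ in $\Z/\ell^{n+1}\Z$. Read their digits and those of $d$ in parallel. For each of the numbers $x+\omega\cdot h$ and $x+\omega\cdot h+d$, keep the current carry and the image under $\mu$ of the digits produced so far. This requires finitely many states, and the summand is determined by the state after $n$ steps and by the last digits of $x$ and $h$. The digits of $x$ and $h$ are independent and uniformly distributed, so the state is a Markov chain whose transition matrix depends only on the current digit of $d$. This proves \eqref{E:markov}, the last step and the factor $\ell^{s+1}$ being absorbed in $\mathbf v$.

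Let $\nu$ be given by Lemma \ref{L:cube} for $\eta/3$. Partition the set of stochastic matrices into finitely many cells, say $B$, of diameter at most $\eta/(2\nu(1+\|\mathbf v\|_\infty))$ in the $\ell^\infty$ operator norm. Let $\lambda=\lceil\sqrt n\rceil$, and call a word of length $\lambda$ \emph{isolated} if no other word of length $\lambda$ has its matrix product in the same cell. There are at most $B$ isolated words.

Cut the digits of $d$ into blocks of length $\lambda$ and a shorter remainder. Suppose that $\Gamma_n^{f,g}(d)\ge\eta$ and that $\nu$ of the blocks are not isolated, and choose for each of them a different word in the same cell. Substituting any subset of these words changes \eqref{E:markov} by at most $\eta/2$, because stochastic matrices have norm $1$. The resulting integers form a cube $d+\sum\omega_jD_j$, with all $D_j\ne0$, on which $\Gamma_n^{f,g}\ge\eta/2$. This contradicts Lemma \ref{L:cube}. Hence fewer than $\nu$ blocks are not isolated, which leaves at most $(B+1)^{n/\lambda}\ell^{(\nu+1)\lambda}=\exp(O(\sqrt n))$ possibilities for $d$.
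\end{proof}

\section{Progressions and diversity} \label{S:prog}

From now on $k$ and $\ell$ are multiplicatively independent. We call a positive integer $Q$ \emph{reduced} if all its prime factors divide $k$ and $\ell\nmid Q$. Each power of $k$ can be written as
\begin{equation} \label{E:reduced}
k^J=\ell^tQ,\qquad Q\text{ reduced},\qquad Q\asymp k^{\vartheta J},
\end{equation}
by taking $t=\lfloor J\min_{\p\mid\ell}v_\p(k)/v_\p(\ell)\rfloor$. Recall that the \emph{$\ell$-kernel} of $u$ is the finite set of sequences $x\mapsto u(r_0+\ell^tx)$ with $t\ge0$ and $0\le r_0<\ell^t$.

\begin{proposition} \label{P:diverse}
Let $u$ be as in Section \ref{S:windows}, let $0<\epsilon<1/2$ and let $\eta>0$. For every large enough reduced $Q$ there is a set $\mathcal E$ of at most $Q^{3\epsilon}$ integers such that
$$\big|\E_{0\le i<m}\,u'(r+Qi)\,\overline{u'(r'+Qi)}\big|\le\eta$$
for all $u'$ in the $\ell$-kernel of $u$, all $m\ge Q^\epsilon$, and all $0\le r,r'<Q$ with $r'-r\notin\mathcal E$.
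\end{proposition}

For the proof we need small multiples of $Q$ with prescribed digits on two blocks at once.

\subsection{Prescribing the digits of a multiple}

We use the Subspace Theorem in the following form (see \cite{Bi}).

\begin{theorem}[Schmidt, Schlickewei] \label{T:subspace}
Let $S$ be a finite set of primes, let $L_1,\dots,L_n$ be independent linear forms in $n$ variables with rational coefficients, and let $\delta>0$. Then the nonzero $X\in\Z^n$ with
$$\prod_{j=1}^n\Big(|L_j(X)|\prod_{\p\in S}|X_j|_\p\Big)\le\big(\max_j|X_j|\big)^{-\delta}$$
lie in finitely many proper subspaces of $\mathbb Q^n$.
\end{theorem}

The next lemma is a variant, for arbitrary bases, of estimates in \cite[Section 3]{DS}.

\begin{lemma} \label{L:dioph}
Fix $0<\gamma<1$, and let $Q$ be reduced and large enough. Let $q,q'\ge0$ and $c,c'$ be integers with $\ell^q,\ell^{q'}\le Q^{1+\gamma}$ and $|c|,|c'|\le Q^{4\gamma}$, and set $\beta=c\ell^{-q}+c'\ell^{-q'}$. Then either $Q\beta\in\Z$ or $\|Q\beta\|\ge Q^{-10\gamma}$.
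\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with $Q\to\infty$; by symmetry, $q'\le q$. Let $c_0$ be an integer nearest to $Q\beta$, and put
$$X_0=c_0\ell^q,\qquad X_1=Qc,\qquad X_2=Qc'\ell^{q-q'},\qquad E=X_1+X_2-X_0.$$
Then $0<|E|=\ell^q\|Q\beta\|<Q^{1-9\gamma}$, and $\max|X_j|\le Q^{O(1)}$. Let $S$ be the set of primes dividing $k\ell$. We have
$$|E|\prod_{\p\in S}|X_0|_\p\le Q^{-10\gamma},\qquad|X_j|\prod_{\p\in S}|X_j|_\p\le Q^{4\gamma}\quad(j=1,2).$$
By Theorem \ref{T:subspace} for the forms $E,X_1,X_2$, a fixed nontrivial integer relation $z_0X_0+z_1X_1+z_2X_2=0$ holds along a subsequence. If $z_0\ne0$, then $z_0E=(z_0+z_1)X_1+(z_0+z_2)X_2$ is a nonzero multiple of $Q$. This is impossible, as $E=o(Q)$.

If $z_0=0$, then $X=X_1+X_2$ is a fixed rational multiple of $X_1$ or of $X_2$, so $|X|\prod_{\p\in S}|X|_\p=O(Q^{4\gamma})$. Applying the theorem to $(X_0,X)$ and the forms $X-X_0$, $X$, we get a fixed nontrivial relation $z_0'X_0+z'X=0$ along a further subsequence. Now $X=\ell^qQ\beta\ne0$, so $z_0'\ne0$, and $z_0'E=(z_0'+z')X$ is again a nonzero multiple of $Q$.
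\end{proof}

\begin{lemma} \label{L:steer}
For each $0<\epsilon<1$ there is $0<\gamma<\epsilon$ with the following property. Let $Q$ be reduced and large enough, and let $p,q,q'\ge0$ be integers with $Q^\epsilon\le\ell^p\le\ell^q\le Q$. Then there is an integer $0\le h\le Q^\epsilon$ such that
\begin{equation} \label{E:steer}
\Big\|\frac{Qh-\ell^p}{\ell^q}\Big\|\le Q^{-\gamma}\qquad\text{and}\qquad\Big\|\frac{Qh-\ell^p}{\ell^{q'}}\Big\|\le Q^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that if $\gamma$ is small enough in terms of $\epsilon$ and $\ell^{q'}\le Q^{1+\gamma}$, then \eqref{E:steer} has a solution $0\le h\le Q^{13\gamma}$.

Let $\beta$ be as in Lemma \ref{L:dioph}. We claim that $Q\beta\in\Z$ implies $\ell^p\beta\in\Z$. As $Q$ is reduced, some prime satisfies $v_\p(Q)<v_\p(\ell)$. Taking valuations at this prime, we see that
\begin{equation} \label{E:val}
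\ell^t\mid Qz,\quad z\ne0\qquad\Longrightarrow\qquad t\le\log_2|z|.
\end{equation}
To prove the claim we may assume $\beta\ne0$ and, by symmetry, $q'\le q$. If $c=0$, then $q'\le\log_2|c'|$. If $c\ne0$, then $\ell^{q-q'}\mid Qc$, so $q-q'\le\log_2|c|$; applying \eqref{E:val} to $z=c+c'\ell^{q-q'}$ then gives $q=O(\gamma\log Q)$. In both cases the denominator of $\beta$ divides $\ell^p$ if $\gamma$ is small, as claimed.

Let $\Lambda(\xi)=\max(0,1-Q^\gamma\|\xi\|)$. Its Fourier coefficients are nonnegative and have sum $1$. Moreover, $\widehat\Lambda(0)=Q^{-\gamma}$, and those with $|c|>Q^{4\gamma}$ have sum $O(Q^{-3\gamma})$. With $H=\lfloor Q^{13\gamma}\rfloor$, we expand
$$\E_{0\le h<H}\,\Lambda\Big(\frac{Qh-\ell^p}{\ell^q}\Big)\Lambda\Big(\frac{Qh-\ell^p}{\ell^{q'}}\Big)=\sum_{c,c'}\widehat\Lambda(c)\widehat\Lambda(c')\,e(-\ell^p\beta)\,\E_{0\le h<H}\,e(hQ\beta).$$
The terms with $\max(|c|,|c'|)>Q^{4\gamma}$ contribute $O(Q^{-3\gamma})$. By Lemma \ref{L:dioph}, so do the other terms with $Q\beta\notin\Z$. The remaining terms are nonnegative by the claim, and the one with $c=c'=0$ equals $Q^{-2\gamma}$. So the average is positive, and \eqref{E:steer} holds for some $h<H$.

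Now fix such a $\gamma_1\le\epsilon/13$, and let $\gamma=\gamma_1/14$. If $\ell^{q'}\le Q^{1+\gamma_1}$, we use the above with $\gamma_1$. Otherwise we use it with $\gamma$, and with $q$ in place of $q'$. This gives the first inequality in \eqref{E:steer}, and the second one holds because $|Qh-\ell^p|\le Q^{1+13\gamma}$ and $\ell^{q'}>Q^{1+14\gamma}$.
\end{proof}

\subsection{Proof of Proposition \ref{P:diverse}}

Let $\gamma$ be given by Lemma \ref{L:steer} for $\epsilon/2$, and let $s=\lceil8/\gamma\rceil$. Put $n=\log_\ell Q$. We will show that for each fixed $\lambda$ and each integer $p\in[\epsilon n,(1-\epsilon)n]$,
\begin{equation} \label{E:key}
\big|\E_{0\le i<m}\,u'(r+Qi)\,\overline{u'(r'+Qi)}\big|\le C|\mathsf M|^{2s}\,\Theta_\lambda\big(\lfloor(r'-r)/\ell^p\rfloor\big)+o(1)
\end{equation}
as $Q\to\infty$, uniformly in $u',m,r,r'$ and $p$.

\medskip
\textbf{Step 1: blocks.} Let $q=p+\lfloor\gamma n/2\rfloor\le n$. Choose integers
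$$0=p_0<p_1<\dots<p_s=\lceil2n\rceil$$
with consecutive differences at most $\gamma n/2$, and with $(p_{j_0},p_{j_0+1})=(p,q)$ for some $j_0$. Choose also $p_{s+1}>p_s$ with $\ell^{p_{s+1}}>Q(3m+1)$. For $0\le j\le s$, let $M_j=\ell^{p_{j+1}-p_j}$ and let
$$B_j(x):=\lfloor x/\ell^{p_j}\rfloor\bmod M_j$$
be the $j$-th block of digits of $x$. We call $B_{j_0}$ the \emph{central} block; there are $s$ others.

For each $j\ne j_0$, take $h_j\le Q^{\epsilon/2}$ from Lemma \ref{L:steer}, with $q'=p_{j+1}$ if $j<s$ and with $q'=q$ if $j=s$. Then
\begin{equation} \label{E:drift}
Qh_j/\ell^p\equiv1+o(1)\pmod{M_{j_0}},\qquad Qh_j/\ell^{p_j}\equiv o(1)\pmod{M_j}.
\end{equation}
To check this, multiply \eqref{E:steer} by $M_{j_0}$ or $M_j$, which are at most $Q^{\gamma/2}$ for $j<s$. The number $\ell^{p-p_j}$ is a multiple of $M_j$ if $j<j_0$, and is $o(1)$ if $j>j_0$. For $j=s$, we have directly $Qh_s/\ell^{p_s}=o(1)$. Note that $h_j\ne0$ by \eqref{E:drift}.

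\medskip
\textbf{Step 2: carries.} Let $x_i$ denote either $r+Qi$ or $r'+Qi$. We claim that for each $j\ne j_0$, all but $o(m)$ integers $0\le i<2m$ satisfy
\begin{equation} \label{E:carry}
B_{j_0}(x_{i+h_j})\equiv B_{j_0}(x_i)+1\pmod{M_{j_0}},\qquad B_j(x_{i+h_j})=B_j(x_i).
\end{equation}
Indeed, by \eqref{E:drift} there is $\kappa=o(1)$ such that $B_j(x_{i+th_j})\equiv\lfloor x_i/\ell^{p_j}+t\kappa\rfloor$ modulo $M_j$. This changes at most $|\kappa|T+1$ times in $T$ consecutive steps. Summing over the residues of $i$ modulo $h_j$, the second relation fails for $O(|\kappa|m+h_j)=o(m)$ values of $i$. The same argument applied to $B_{j_0}(x_{i+th_j})-t$ gives the first relation.

Let $y=(y_j)_{j\ne j_0}$ range over $[0,\ell^\lambda)^s$, and write $y\cdot h=\sum y_jh_j$. As $s$ and $\lambda$ are fixed, all but $o(m)$ integers $i<m$ are \emph{good}, in the sense that \eqref{E:carry} holds at each point $i+y\cdot h$, for all $j\neq j_0$ and for both progressions. If $i$ is good, then $B_j(x_{i+y\cdot h})$ does not depend on $y_j$, while
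$$B_{j_0}(x_{i+y\cdot h})\equiv\lfloor x_i/\ell^p\rfloor+|y|\pmod{M_{j_0}}.$$

\medskip
\textbf{Step 3: elimination.} Since $y\cdot h=o(m)$, up to an error $o(1)$ we may replace $i$ by $i+y\cdot h$ in \eqref{E:key}, average over $y$, and keep only the good $i$. Fix a good $i$, and split the average over $y$ according to the images under $\mu$ of the non-central blocks of both arguments. This produces at most $|\mathsf M|^{2s}$ terms.

In each term, the conditions on the two $j$-th blocks give an indicator function $H_j(y)$ which does not depend on $y_j$. Where all the conditions hold, the summand equals $\phi(z+|y|)\overline{\psi(z'+|y|)}$, with
$$z=\lfloor(r+Qi)/\ell^p\rfloor,\qquad z'=\lfloor(r'+Qi)/\ell^p\rfloor.$$
Here $\phi$ and $\psi$ are the $M_{j_0}$-periodic extensions of $f_{q-p}$ and $g_{q-p}$, for some $f,g\in\F$. They are $\lambda$-tiled for $Q$ large, and $z'-z-\lfloor(r'-r)/\ell^p\rfloor\in\{0,1\}$. Lemma \ref{L:local} now gives \eqref{E:key}.

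\medskip
\textbf{Step 4: counting.} Call a residue $c$ modulo $\ell^\lambda$ \emph{bad} if $C|\mathsf M|^{2s}\Theta_\lambda(c)\ge\eta/2$. By Proposition \ref{P:flat}, we can fix $\lambda$ so that there are at most $\ell^{\epsilon\lambda/2}$ bad residues. Let $\mathcal E$ be the set of $d\in(-Q,Q)$ such that $\lfloor d/\ell^p\rfloor$ is bad for every multiple $p$ of $\lambda$ in $[\epsilon n,(1-\epsilon)n]$. If $r'-r\notin\mathcal E$, then \eqref{E:key} gives the required bound for $Q$ large.

An element of $\mathcal E$ is determined by its residue modulo $\ell^{\lceil n\rceil+1}$. All but $2\epsilon n+O(\lambda)$ digits of this residue lie in disjoint windows of length $\lambda$, each of which takes at most $\ell^{\epsilon\lambda/2}$ values. So $|\mathcal E|=O(Q^{5\epsilon/2})$, which is at most $Q^{3\epsilon}$ for $Q$ large. \qed

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:main}]
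We may assume $|u|\le1$ and $\epsilon<\vartheta$. Choose $J$ with $k^J\le N^{1-\epsilon/2}<k^{J+1}$, write $k^J=\ell^tQ$ as in \eqref{E:reduced}, and let $m=\lfloor N/k^J\rfloor$. Then $Q\gg N^{\vartheta-\epsilon/2}$ and $m\gg N^{\epsilon/2}$. Given $\eta>0$, Proposition \ref{P:diverse} applied with $\epsilon/12$ gives a set $\mathcal E$ with $|\mathcal E|\le N^{\epsilon/4}$.

All but $o(N)$ integers $x<N$ have the form
$$x=r_0+\ell^t(r+Qi),\qquad0\le r_0<\ell^t,\quad0\le r<Q,\quad1\le i<m.$$
Fix $r_0$, and let $u'(x)=u(r_0+\ell^tx)$. Partition the values of $r$ into classes $R$ according to the state of the automaton after it has read the $J$ digits of $r_0+\ell^tr$. There are $W\le N^{\vartheta-\epsilon}$ classes, and $b(x)$ depends only on $i$ and on the class of $r$. By Cauchy--Schwarz,
\begin{align*}
\Big|\sum_{r,i}u(x)b(x)\Big|&\le\sum_R\sum_{0\le i<m}\Big|\sum_{r\in R}u'(r+Qi)\Big|\\
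&\le m\sum_R\big(\eta|R|^2+|\mathcal E||R|\big)^{1/2}\le mQ\Big(\sqrt\eta+\sqrt{|\mathcal E|W/Q}\Big).
\end{align*}
Here $|\mathcal E|W/Q=O(N^{-\epsilon/4})$. Summing over $r_0$ gives the bound $(\sqrt\eta+o(1))N$, and $\eta$ is arbitrary.
\end{proof}

\begin{lemma} \label{L:upper}
Every $\ell$-automatic sequence $a$ satisfies $A_k(a;N)=O(N^\vartheta)$.
\end{lemma}

\begin{proof}
For each $0\le J\le\lceil\log_kN\rceil$, take as states of level $J$ the distinct sequences $i\mapsto a(r+k^Ji)$ with $0\le r<k^J$. Reading a digit selects a subsequence, which is a state of the next level; the states of the last level are absorbing. The output is the first term. By \eqref{E:reduced}, each state of level $J$ has the form $i\mapsto a'(r'+Qi)$, with $a'$ in the $\ell$-kernel of $a$ and $r'<Q$. So there are $O(k^{\vartheta J})$ of them, and we sum over $J$.
\end{proof}

An automaton is \emph{synchronizing} if some word sends all its states to the same state. We need the following decomposition.

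\begin{theorem}[{\cite[Theorem C]{BKM}}] \label{T:decomp}
Every complex-valued $\ell$-automatic sequence can be written as $a=a_{\rm str}+a_{\rm uni}$, where all Gowers norms of $a_{\rm uni}$ on $[0,N)$ tend to zero and
$$a_{\rm str}(x)=\Phi\big(a_{\rm per}(x),a_{\rm fs}(x),a_{\rm bs}(x)\big)$$
for some function $\Phi$. Here $a_{\rm per}$ is periodic, while $a_{\rm fs}$ and $a_{\rm bs}$ are computed, in a base which is a power of $\ell$, by synchronizing automata reading from the most and from the least significant digit, respectively.
\end{theorem}

In particular, $a_{\rm uni}$ is $\ell$-automatic and uniform.

\begin{proof}[Proof of Theorem \ref{T:gap}]
We identify the values of $a$ with complex numbers, and first show that
\begin{equation} \label{E:str}
A_k(a_{\rm str};N,\delta)=O(\log N)\qquad\text{for each }\delta>0.
\end{equation}
In the base of Theorem \ref{T:decomp}, the last $K$ digits of $x$ determine $a_{\rm fs}(x)$ as soon as they contain a certain fixed word. Likewise, the first $K$ digits determine $a_{\rm bs}(x)$ as soon as they contain another fixed word. If $K$ is large, then for all large $N$ both conditions hold for all but $\delta N/2$ integers $x<N$. Moreover, $[\delta N/3,N)$ splits into boundedly many intervals on which the first $K$ digits are constant.

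Hence, with at most $\delta N$ exceptions, $a_{\rm str}(x)$ is determined by the residue of $x$ to a fixed modulus and by its position relative to boundedly many thresholds. A base $k$ automaton finds these by storing the number of digits read, the residue of the part read, and the outcome so far of each comparison. This proves \eqref{E:str}.

Let $Z$ be the set where $a_{\rm uni}\ne0$. The proportion of $[0,\ell^n)$ which lies in $Z$ is the probability of an event for a finite Markov chain at time $n$, so it converges as $n\to\infty$ in each residue class to some modulus. If all the limits vanish, then $Z$ has density zero, and (1) follows from \eqref{E:str}.

Otherwise $Z$ has positive lower density, so $\sum_{x<N}|a_{\rm uni}(x)|^2\gg N$. Suppose that for some $\epsilon>0$ and arbitrarily large $N$, a sequence $b$ computed with at most $N^{\vartheta-\epsilon}$ states agrees with $a$ on $[0,N)$ outside $\delta_0N$ integers. Let $b'$ approximate $a_{\rm str}$ as in \eqref{E:str}, with $\delta=\delta_0$. We can assume that $b$ and $b'$ take their values among those of $a$ and $a_{\rm str}$. Then $b-b'$ is bounded, is computed with $O(N^{\vartheta-\epsilon}\log N)$ states, and agrees with $a_{\rm uni}$ outside $2\delta_0N$ integers. If $\delta_0$ is small in terms of $a$, it follows that
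$$\Big|\sum_{x<N}a_{\rm uni}(x)\,\overline{(b(x)-b'(x))}\Big|\gg N,$$
contradicting Theorem \ref{T:main}. Together with Lemma \ref{L:upper}, this proves (2). The two cases exclude each other because $\vartheta>0$, and the set $Z$ does not involve $k$.
\end{proof}

\section{Two variants} \label{S:variants}

\subsection{Reading in the other direction}

\begin{proposition}
If $k$ and $\ell$ are coprime, then Theorem \ref{T:main} also holds for automata which read the most significant digit first, with $N^{1/2-\epsilon}$ in place of $N^{\vartheta-\epsilon}$.
\end{proposition}

\begin{proof}
We may assume $|u|\le1$ and $\epsilon<1/2$. Choose $Q=k^J\asymp N^{1/2}$, $m=\lfloor N/Q\rfloor$ and $\ell^n\asymp N^{1/2-\epsilon/2}$. Extended by zero, $u$ is $n$-tiled. Averaging over the shifts $r\mapsto r+y_1+y_2$ with $0\le y_1,y_2<\ell^n$ and using Lemma \ref{L:local} with $s=2$, we get
$$\big|\E_{0\le r<Q}\,u(r+Qi)\,\overline{u(r+Qi')}\big|\le C\,\Theta_n(Q(i'-i))+o(1).$$
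Since $Q$ is invertible modulo $\ell^n$, Proposition \ref{P:flat} shows that for each $i$ this exceeds a given $\eta>0$ for at most $N^{\epsilon/2+o(1)}$ values of $i'<m$. Now partition the integers $1\le i<m$ according to the state reached after reading $i$. The Cauchy--Schwarz estimate in the proof of Theorem \ref{T:main}, with the roles of $r$ and $i$ exchanged, gives the bound $(\sqrt\eta+o(1))N$.
\end{proof}

The exponent $1/2$ is optimal if the inputs are padded with zeros to a common length. Indeed, when $J$ digits remain to be read, it is enough to store either the digits already read or a factor of $u$ of length $k^J$, and there are $O(k^J)$ such factors \cite{AS}.

\subsection{Sturmian sequences}

\begin{proposition} \label{P:sturm}
Let $k\ge2$, let $\alpha\in(0,1)$ be irrational, let $\rho\in\mathbb R$, and let $a(x)=\lfloor(x+1)\alpha+\rho\rfloor-\lfloor x\alpha+\rho\rfloor$. Then $A_k(a;N)=O(N^{1/2})$. Moreover:
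\begin{enumerate}
\item if $\alpha$ is algebraic, then $A_k(a;N)=N^{1/2+o(1)}$;
\item if $\alpha$ has bounded partial quotients, then $A_k(a;N)\gg N^{1/3}$;
\item for $\alpha=\sum_{t\ge0}k^{-2^t}$, which has bounded partial quotients \textup{\cite{Sh79}}, one has $A_k(a;N)=O(N^{1/3}\log N)$ for infinitely many $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $a(x)=1$ exactly when $x\alpha+\rho$ lies in the arc $I=[1-\alpha,1)$ of $\mathbb R/\Z$. For the upper bounds we may assume that $N$ is a power of $k$. As in Lemma \ref{L:upper}, we take as states the words $(a(r+Qi))_{0\le i<N/Q}$, where $Q=k^J\le N$ and $0\le r<Q$. Such a word is determined by the position of $r\alpha+\rho$ relative to the points
\begin{equation} \label{E:cuts}
-iQ\alpha,\qquad-(iQ+1)\alpha\qquad(0\le i<N/Q).
\end{equation}
So there are at most $\min(Q,2N/Q)$ words for each $Q$, and $O(N^{1/2})$ in total.

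For the lower bounds, let $Q=k^J\ge2$ and $M=\lfloor N/Q\rfloor-1$. By Dirichlet's theorem there is a fraction $c/q$ in lowest terms with $q\le M$ and $|qQ\alpha-c|\le1/M$. Then the points $iQ\alpha$, $1\le i\le q$, meet every arc of length greater than $3/q$. The symmetric difference of $I$ and $I+d\alpha$ contains an arc of length $\min(\|d\alpha\|,\|\alpha\|)$. Hence, if
\begin{equation} \label{E:sep}
3/q<\min_{0<d<Q}\|d\alpha\|,
\end{equation}
then the $Q$ words $(a(r+Qi))_{1\le i\le M}$ are all distinct, and $A_k(a;N)\ge Q$.

(1) Ridout's theorem \cite{Ri} states that $\|x\alpha\|\gg x^{-1-\epsilon/2}\prod_{\p\mid k}|x|_\p^{-1}$ for integers $x\ge1$ and each fixed $\epsilon>0$. Take $Q\asymp N^{1/2-\epsilon}$. With $x=qQ\le N$ we get $1/M\gg q^{-1}N^{-\epsilon/2}$, so $q\gg N^{1/2+\epsilon/2}$. With $x=d<Q$ we get $\|d\alpha\|\gg N^{-1/2+\epsilon/2}$. Thus \eqref{E:sep} holds for $N$ large.

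(2) Now $\|x\alpha\|\ge\kappa/x$ for some $\kappa>0$, so $q\ge\kappa M/Q$. Thus \eqref{E:sep} holds when $M>3Q^2/\kappa^2$, which allows $Q\asymp N^{1/3}$.

(3) Let $K=k^{2^t}$ with $t\ge1$, so that $\|K\alpha\|\le2/K$, and let $N=K^{3/2}$. It is enough to show that there are $O(K^{1/2})$ words for each $Q$. This is clear unless $K^{1/2}\le Q\le K$. In that range, the points \eqref{E:cuts} lie in $2K/Q$ arcs of length $2K^{-1/2}$. The points $r\alpha+\rho$, $0\le r<Q$, are $\kappa/Q$-separated, so each arc contains $O(QK^{-1/2})$ of them, for a total of $O(K^{1/2})$. The remaining values of $r$ give at most $2K/Q\le2K^{1/2}$ words, one for each complementary arc.
\end{proof}

\end{document}
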